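\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Grid-Based Graphs, Winding Tours and a $7/4$-Approximation for the Circulant Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place~$n$ cities at the elements of~$\Z_n$ and let the cost of traveling between~$x$ and~$y$ be~$c(y-x)$, where $c(a)=c(-a)\geq 0$. The {\em (symmetric) circulant traveling salesman problem} asks for a cheapest Hamiltonian cycle. The triangle inequality is not assumed. A $2$-approximation algorithm has been known since 1991, and the subtour linear program has integrality gap exactly~$2$ on these instances. It has been an open problem whether the factor~$2$ can be improved.

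We show that it can, by giving a deterministic polynomial-time $7/4$-approximation algorithm. The algorithm works over every finite abelian group. It finds a suitable multiset of edge differences by a shortest path computation and then realizes that multiset, up to a controlled error, by concatenating paths in grid-based graphs.
\end{abstract}

\section{Introduction}

Let~$G$ be an abelian group of order~$n\geq 3$. Give each nonzero~$a\in G$ a rational {\em cost}~$c(a)\geq 0$, with $c(-a)=c(a)$, and give the edge between~$x$ and~$y$ in the complete graph on~$G$ the cost~$c(y-x)$. An edge whose ends differ by~$\pm a$ is an {\em $a$-edge}. A {\em tour} is a Hamiltonian cycle and~$\OPT$ is the least cost of a tour. When $G=\Z_n$, finding a cheapest tour is the {\em circulant traveling salesman problem (TSP)}.

For example, let $n=2r$, let $c(r)=0$ and $c(\pm1)=1$, and make all other costs very large. The cheapest Hamiltonian path costs~$r-1$. When $n=10$ the tour $[0,5,6,1,2,7,8,3,4,9]$ costs only~$r=5$. When $n=12$ the same pattern does not close up, and nothing is cheaper than $[0,1,2,3,4,5,11,10,9,8,7,6]$, which costs~$2r-2=10$.

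The problem goes back to Garfinkel's work on minimizing wallpaper waste~\cite{Gar} and appears among the open problems of the surveys~\cite{BDDVW,GLS}. As the triangle inequality may fail, the algorithms for the metric TSP do not apply. A {\em $\rho$-approximation} is a polynomial-time algorithm that always returns a tour of cost at most~$\rho\,\OPT$. Theorem~\ref{th:known} lists the main earlier algorithms.

\begin{thm}\label{th:known}{\rm (Known results)}
For circulant costs, each of the following can be found in polynomial time:
\begin{enumerate}
\item a cheapest Hamiltonian path (Bach, Luby and Goldwasser; see~\cite{GLS}),
\item a tour whose most expensive edge is as cheap as possible~\cite{BS},
\item a cheapest tour, when~$n$ is the square of a prime or all costs lie in~$\{1,2\}$~\cite{BBGR},
\item a cheapest tour, when only two pairs~$\pm a$ have finite cost~\cite{GJW},
\item a tour of cost at most~$2\,\OPT$, for all instances~\cite{VDS}.
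\end{enumerate}
\end{thm}

As far as we know, item~5 has remained the best guarantee for general instances. See~\cite{BBGR,GW} for discussion of the resulting question.

\begin{prob}\label{prob}{\rm (Improving the factor~$2$)}
Does the circulant TSP have a $\rho$-approximation for some constant~$\rho<2$?
\end{prob}

The usual lower bounds cannot give a positive answer. Gutekunst and Williamson~\cite{GW} proved that the subtour linear program has integrality gap exactly~$2$ on circulant instances. A better algorithm has to detect the arithmetic that separates $n=10$ from $n=12$ above, and has to do so when many different edge differences are competing.

We answer Problem~\ref{prob} in the affirmative.

\begin{thm}\label{th:main}{\rm (Main Result)}
There is a deterministic algorithm that, given a finite abelian group~$G$ and costs as above, finds a tour of cost at most~$\frac74\OPT$ in time polynomial in~$|G|$ and the encoding length of the costs.
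\end{thm}

Our starting point is the method used by A\u{g}{\i}rseven and Ollis~\cite{AO} for the Buratti-Horak-Rosa Conjecture, which asks for Hamiltonian paths with a prescribed multiset of edge lengths. They draw the residue classes of one length as the columns of a {\em grid-based graph}, traverse the columns whole, insert other lengths by local changes, and concatenate the resulting paths. We do the same with the cosets of a cheapest element as the columns. In our setting the multiset is not given. We show that any sufficiently cheap tour contains a multiset of differences that winds once around a certain cyclic quotient of~$G$. Such a multiset can be found quickly, and it can be realized by a tour with only a limited number of additional edges.

Several other ingredients are borrowed. The greedy chain of subgroups is that of Bach, Luby and Goldwasser~\cite{GLS}. Lemma~\ref{lem:ladder} is a version of the construction behind the $2$-approximation~\cite{VDS}. The zigzag between two columns in Lemma~\ref{lem:adjust} comes from the solution of the two-stripe case~\cite{GG,GJW}, which is the closest earlier work. We also use P\'osa's rotations of paths~\cite{Posa}.

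Section~\ref{sec:tools} sets up the grid and proves a lower bound. Section~\ref{sec:nowind} gives the tours that we use when no winding is needed. Section~\ref{sec:blocks} constructs three kinds of path, which Section~\ref{sec:wind} concatenates into a winding tour. Section~\ref{sec:final} compares the costs and proves Theorem~\ref{th:main}.

\section{Definitions, tools and techniques}\label{sec:tools}

Subtracting the least cost from every cost lowers the cost of each tour by the same amount, so a $7/4$-approximation for the new costs is also one for the old. We therefore assume that the least cost is~$0$.

Put $H_0=\{0\}$. While $H_{i-1}\neq G$, let~$b_i$ be a cheapest element outside~$H_{i-1}$ and let $H_i=H_{i-1}+\langle b_i\rangle$. Suppose that this ends with $H_l=G$, and write $c_i=c(b_i)$, so that $0=c_1\leq\cdots\leq c_l$. If $l=1$ then the $b_1$-edges form a tour of cost~$0$, so assume that $l\geq2$. Set
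$$u=b_1,\quad U=H_1,\quad h=|U|,\qquad b=b_l,\quad H=H_{l-1},\quad r=[G:H].$$
If $c(b)=0$ then the construction of Lemma~\ref{lem:ladder}, which uses only the elements~$b_i$, gives a tour of cost~$0$. Otherwise we rescale so that $c(b)=1$.

Call the cosets of~$U$ {\em columns} and the cosets of~$H$ {\em sheets}. We picture~$x+u$ as lying directly above~$x$. Sheet~$k$ is $kb+H$, for $k\in\Z_r$. A {\em sign} is an element of~$\{1,-1\}$. To {\em traverse} a column from~$x$ with sign~$\epsilon$ is to follow the path
$$[x,\ x-\epsilon u,\ x-2\epsilon u,\ \ldots,\ x+\epsilon u],$$
which costs nothing. When $h=2$ we regard the $u$-edge of a column as doubled, so that every column is a cycle.

Let $g_i=[H:H_i]$ for $1\leq i\leq l-1$, and put
$$\mu=\sum_{i=2}^{l-1}(g_{i-1}-g_i)c_i .$$
Note that $c_{l-1}\leq\mu$, and that $\mu=0$ if $H=U$. Let~$\Pi_1$ be the empty sequence and let~$\Pi_i$ consist of $[H_i:H_{i-1}]$ copies of~$\Pi_{i-1}$ separated by single terms~$b_i$. The sequence $\Pi=\Pi_{l-1}$ has total cost~$\mu$, and its partial sums, including the empty one, represent each column of~$H$ exactly once. The same is true of~$-\Pi$. Traversing columns and moving between them according to~$\Pi$ or~$-\Pi$ gives a Hamiltonian path of a sheet with cost~$\mu$. We call such a path a {\em sweep}.

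A {\em step} is an element of $G\setminus\{0,\pm u\}$. Its {\em displacement}~$d(a)$ is the integer in $(-r/2,r/2]$ with $a\in d(a)b+H$. A step is {\em inner} if $d(a)=0$ and {\em crossing} otherwise. A crossing step is {\em forward} or {\em backward} according to the sign of~$d(a)$, and is a {\em unit step} if $d(a)=1$. Every crossing step costs at least~$1$. Its {\em stretch} is $|d(a)|-1$.

Let~$\lambda$ be the largest number in~$[0,1]$ such that
$$c(a)\geq 1+\lambda(|d(a)|-1)$$
for all crossing steps~$a$. The {\em surplus} of a crossing step is the difference between the two sides of this inequality, and the surplus of an inner step is its cost. We use the words inner, crossing, stretch and surplus for edges too. The stretch and surplus of a multiset of steps, or of a tour, are the sums over its members.

\begin{lem}\label{lem:lower}{\rm (Lower bound)}
Suppose that a tour has~$r+\varphi$ crossing edges, stretch~$e$, surplus~$s$ and cost~$r+E$. Then $\varphi\geq0$,
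$$E=\varphi+\lambda e+s\qquad\mbox{and}\qquad E\geq r\mu+\max(0,1-\mu)\varphi+\lambda e .$$
\end{lem}

\begin{proof}
For $1\leq i\leq l-1$, let~$N_i$ be the number of edges of the tour that join different cosets of~$H_i$. The tour leaves every coset, so $N_i\geq rg_i$. In particular $r+\varphi=N_{l-1}\geq r$. The equation is immediate from the definition of surplus.

For the inequality, split each edge cost~$c$ into $\min(c,1)$ and $\max(c-1,0)$. The second parts total at least~$\lambda e$. An edge counted by~$N_i$ costs at least~$c_{i+1}$, so the first parts total at least
$$\sum_{i=1}^{l-1}(c_{i+1}-c_i)N_i\ \geq\ r\sum_{i=1}^{l-1}(c_{i+1}-c_i)g_i+(1-c_{l-1})\varphi\ =\ r(1+\mu)+(1-c_{l-1})\varphi .$$
Finally, $c_{l-1}\leq\min(1,\mu)$.
\end{proof}

Call a path or cycle {\em columnar} if its vertex set is a union of columns and it has a $u$-edge in each of them. Suppose that it contains the edge $\{y,y+u\}$ and misses the column of~$y+a$. We may replace that edge with the path that goes from~$y$ to~$y+a$, traverses the new column to~$y+a+u$ and returns to~$y+u$. This costs~$2c(a)$. We call it {\em attaching} the column by~$a$.

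\begin{lem}\label{lem:fill}{\rm (Filling a sheet)}
Suppose that a path or cycle meets a sheet in a nonempty union of columns and has a $u$-edge in each of those columns. At a cost of at most~$2\mu$ it can be extended to cover the sheet, keeping its ends and its edges outside the sheet. The result has a $u$-edge in the sheet.
\end{lem}

\begin{proof}
List the columns of the sheet in the order of a sweep that starts in a covered column. Attach each uncovered column, in turn, to its predecessor. Each column loses at most one $u$-edge to its successor, and the last column loses none.
\end{proof}

Fix a sweep~$P$ of~$H$ that starts at~$0$ with sign~$-1$, so that its first edge is~$\{0,u\}$. By Lemma~\ref{lem:fill} we may also fix a Hamiltonian path~$Q$ of~$H$ from~$0$ to~$u$ that costs at most~$2\mu$ and contains a $u$-edge.

\section{Tours that do not wind}\label{sec:nowind}

The first construction goes out through the sheets and comes back, as in the example with $n=12$.

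\begin{lem}\label{lem:ladder}{\rm (Out and back)}
For $1\leq t\leq r$ there is a cycle that covers exactly the sheets $0,\ldots,t-1$, has a $u$-edge in sheet~$t-1$ and costs at most $2(t-1)+(t+1)\mu$. (If $t=1$ and $|H|=2$, this cycle is a doubled edge.)
\end{lem}

\begin{proof}
If $t=1$, close~$Q$ with a $u$-edge. Let $t\geq2$ and let~$p$ be the last vertex of~$P$. Identify each sheet~$k$ with~$H$ by subtracting~$kb$. Join consecutive sheets by pairs of $b$-edges, alternately at the positions~$\{0,p\}$ and~$\{0,u\}$, starting with~$\{0,p\}$. Use~$P$ in sheet~$0$ and use~$P$ without its first edge in the sheets $1,\ldots,t-2$. In sheet~$t-1$ use whichever of~$P$ and~$Q$ has the right ends.
\end{proof}

Taking $t=r$ gives a tour of cost at most
$$L=2r-2+(r+1)\mu .$$
When~$\lambda$ is small, a long step makes the return journey cheaper. Put
$$\Delta=\max(0,\,2-2\lambda-\mu)\qquad\mbox{and}\qquad B=L-\Delta(r-2)/4 .$$

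\begin{lem}\label{lem:rect}{\rm (Rectangles)}
There is a tour of cost at most~$B$.
\end{lem}

\begin{proof}
We may assume that $\Delta>0$. Then $\lambda<1$, so there is a step~$a$ with $d(a)=D\geq2$ and $c(a)=1+\lambda(D-1)$.

Suppose that a cycle covers exactly the sheets $0,\ldots,k$, where $k+2D-1<r$, and has an edge $\{y,y+u\}$ in sheet~$k$. Replace that edge with a path from~$y$ whose crossing steps are
$$\underbrace{b,\ldots,b}_{D-1},\ a,\ \underbrace{-b,\ldots,-b}_{D-1},\ -a .$$
These steps visit each of the next $2D-1$ sheets once. Cover the first $2D-2$ sheets visited with translates of~$P$, followed alternately forward and backward, and cover the last with a translate of~$Q$. The path then ends at~$y+u$, as required, and has a $u$-edge in every new sheet. Its cost is at most
\begin{align*}
2D-2+2c(a)+2D\mu&=(2D-1)(2+\mu)-2(1-\lambda)(D-1)+\mu\\
&\leq(2D-1)(2+\mu)-\Delta(D-1).
\end{align*}

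Let $j=\lfloor (r-1)/(2D-1)\rfloor$, which is at least~$1$ because $2D\leq r$. Apply Lemma~\ref{lem:ladder} with $t=r-j(2D-1)$ and then make~$j$ replacements. The resulting tour costs at most $L-\Delta j(D-1)$. As $(2D-3)(j-1)\geq0$, we have
$$4j(D-1)\geq(j+1)(2D-1)-2\geq r-2,$$
and the result follows.
\end{proof}

\section{Three constructions of blocks}\label{sec:blocks}

A {\em block} is a columnar path that meets exactly the sheets of some interval of consecutive sheets, starting in the first and ending in the last. Its {\em shift} is its last vertex minus its first. Translating a block changes neither its cost nor its shift, so blocks may be concatenated by joining them with forward steps. A {\em plain} block is the traversal of one column, and has shift~$\pm u$.

We need blocks that use given inner steps, blocks that use a given backward step, and a way of correcting the total shift by a multiple of~$u$.

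Call a sequence of $k\geq1$ inner steps {\em short} if its sum is~$ju$ for some integer~$j$ with $|j|\leq k+1$.

\begin{lem}\label{lem:inner}{\rm (Inner steps)}
Let $a_1,\ldots,a_q$ be inner steps and let~$\epsilon_0$ be a sign. Suppose that $q\leq1$ or that no consecutive subsequence is short. Then there is a block within one sheet that has cost $\sum c(a_i)$ and shift $\sum a_i+(\epsilon_0+\epsilon_1+\cdots+\epsilon_q)u$, for some signs $\epsilon_1,\ldots,\epsilon_q$.
\end{lem}

\begin{proof}
Traverse the column of $y_0=0$ with sign~$\epsilon_0$. Suppose that we have a path from~$0$ to $y_{k-1}+\epsilon_{k-1}u$ that covers the columns of $y_0,\ldots,y_{k-1}$ and contains all of their $u$-edges except the edges $\{y_i,y_i+\epsilon_iu\}$. Add the edge from its last vertex to
$$y_k=y_{k-1}+\epsilon_{k-1}u+a_k .$$
If~$y_k$ is in a new column, traverse that column with sign $\epsilon_k=1$.

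Otherwise, we claim that~$y_k$ is not an end of an omitted $u$-edge. For $q=1$ this holds because $a_1\notin\{0,\pm u\}$. For $q>1$ we have $y_k-y_i\notin\{0,\pm u\}$ for all $i<k$, since $a_{i+1},\ldots,a_k$ is not short. Hence the successor of~$y_k$ on the path is $y_k+\epsilon_ku$ for some sign~$\epsilon_k$. Delete the edge from~$y_k$ to its successor. This rotation gives a path from~$0$ to $y_k+\epsilon_ku$, and we continue.

It remains to check that the final path is columnar. If $q>1$, none of the edges $\{y_i,y_i-\epsilon_iu\}$ is omitted. If $q=1$ and a rotation occurs, then $a_1\in U\setminus\{0,\pm u\}$, so $h\geq4$ and only two $u$-edges are omitted.
\end{proof}

A backward step forces us to pass through some sheets twice.

\begin{lem}\label{lem:back}{\rm (A backward step)}
Let~$a$ be a step with $d(a)=-D<0$, let $w_1,\ldots,w_{2D}$ be unit steps, and suppose that $h>2D+2$. There is a block on $D+1$ sheets with cost $c(a)+\sum c(w_i)$ and shift $a+\sum w_i+\tau u$, where~$\tau$ is a sum of $2D+2$ signs.
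\end{lem}

\begin{proof}
Given signs $\epsilon_0,\ldots,\epsilon_D$ and $\eta_0,\ldots,\eta_D$, put $x_0=0$ and
$$x_i=x_{i-1}+\epsilon_{i-1}u+w_i,\qquad y_0=x_D+\epsilon_Du+a,\qquad y_i=y_{i-1}+\eta_{i-1}u+w_{D+i}$$
for $1\leq i\leq D$. Sheet~$i$ has two {\em entries}, $x_i$ and~$y_i$, and two {\em exits}, $x_i+\epsilon_iu$ and $y_i+\eta_iu$. Take all $u$-edges in the columns of the entries, except for the edge from each entry to its own exit. Add the $2D+1$ edges from exits to entries given by the displayed equations. We shall choose the signs so that the result is a path from~$x_0$ to $y_D+\eta_Du$.

Call~$i$ {\em shared} if~$x_i$ and~$y_i$ lie in the same column. This does not depend on the signs. If no index is shared then any signs will do. Otherwise let~$m$ be the last shared index, and set $\eta_m=-\epsilon_m$ and $\eta_i=\epsilon_i$ for $i\neq m$. We require that
\begin{equation}\label{eq:apart}
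y_i\neq x_i\ \mbox{ for all shared } i,\qquad\mbox{and}\qquad y_m\neq x_m+\epsilon_mu .
\end{equation}
Assume this for the moment. In each sheet other than~$m$ we have two paths, possibly trivial, each joining an entry to an exit. In sheet~$m$ one path joins the two entries and the other joins the two exits. Starting at~$x_0$, we therefore travel to sheet~$m$, return to~$y_0$, follow the $a$-edge to sheet~$D$, travel back to sheet~$m$ and return to $y_D+\eta_Du$. This is a single path through all of the columns involved. It is columnar because $h\geq5$.

To arrange~(\ref{eq:apart}), let $p\in\{0,\ldots,D+1\}$ be the number of positive~$\epsilon_i$. For shared~$i$ we have $y_i-x_i=z_i+2pu$, where~$z_i$ does not depend on the signs. As $h>2D+2$, each condition $y_i\neq x_i$ excludes at most one value of~$p$. If $0<p<D+1$ then~$\epsilon_m$ can take either value, and one of them meets the last condition. So the index~$m$ excludes a value of~$p$ only if
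$$z_m+2pu=0,\qquad\mbox{or}\quad p=0\mbox{ and }z_m=-u,\qquad\mbox{or}\quad p=D+1\mbox{ and }z_m+2pu=u .$$
These possibilities require $-z_m=ju$ for distinct integers~$j$ in $\{0,1,\ldots,2D+2\}$, so at most one of them occurs. Thus at most $D+1$ of the $D+2$ values of~$p$ are excluded.
\end{proof}

Choosing the signs of plain blocks changes the total shift for free. The next lemma gives the price of a larger change.

\begin{lem}\label{lem:adjust}{\rm (Adjusting the shift)}
Suppose that a concatenation includes $M\geq3$ plain blocks, two of which are joined by the unit step~$w$. Let~$\theta$ be the least cost among~$w$ and all inner steps of~$G$. Let~$z$ be an integer with $z\equiv M\pmod 2$. By choosing signs and replacing at most three of these blocks, within the same sheets, we can make their total shift equal to~$zu$ at an extra cost of at most $\theta\max(0,|z|-M)$.
\end{lem}

\begin{proof}
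Reduce~$z$ modulo~$2h$ so that $|z|\leq h$. By symmetry assume that $z\geq0$. If $z\leq M$ then a choice of signs suffices. Otherwise make all of the signs positive. We must increase the shift by~$pu$, where $p=z-M$ is even and $2\leq p\leq h-3$. Let~$g$ be a step that attains~$\theta$. We use at most~$p$ additional $g$-edges.

Case 1: $g\notin U$. Say that~$iu$ and~$g+iu$ have height~$i$. For even~$k$ with $0\leq k\leq p$, define a path~$Z_k$ on the columns~$U$ and~$g+U$ as follows. Descend in~$U$ from $0=hu$ to height~$k+1$. Zigzag downward, using the $g$-edges at heights $k+1,k,\ldots,1$, to reach~$g+u$. Continue downward around $g+U$ to height~$k+2$. This path is columnar, uses $k+1$ $g$-edges and has shift $g+(k+2)u$; see Figure~\ref{fig:zig}.

If $g=w$, use~$Z_p$ in place of the two blocks joined by~$w$ and the edge between them. If~$g$ is inner, replace one plain block with~$Z_{p-2}$ and another with the version of~$Z_0$ that uses~$-g$.

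\begin{figure}[tp]
\caption{The path~$Z_4$ for $h=8$. The curved edge is a $u$-edge.}\label{fig:zig}
\begin{center}
\begin{tikzpicture}[xscale=1.1,yscale=0.55]
\foreach \x in {0,1} \foreach \y in {1,...,8} \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
\draw (0,8)--(0,5)--(1,5)--(1,4)--(0,4)--(0,3)--(1,3)--(1,2)--(0,2)--(0,1)--(1,1);
\draw (1,1) .. controls (3,1) and (3,8) .. (1,8);
\draw (1,8)--(1,6);
\node[left] at (0,8) {\tiny $0$};
\node[left] at (0,5) {\tiny $5u$};
\node[left] at (0,1) {\tiny $u$};
\node[right] at (1,6) {\tiny $g+6u$};
\end{tikzpicture}
\end{center}
\end{figure}

Case 2: $g\in U$. We may assume that $g=ju$ with $2\leq j\leq h/2$. We give two paths through~$U$, naming vertices by their heights.

First take $[h,h-1,\ldots,1]$ and repeat the following rotation~$y$ times: if the last vertex is~$i$, add $\{i,i+j\}$ and delete $\{i+j,i+j-1\}$. Before each rotation the path starts $[h,h-1,\ldots,i+1]$, so the rotations are valid provided that $y(j-1)\leq h-3$. They increase the shift by $y(j-1)u$ and use~$y$ $g$-edges.

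Second, let~$k$ be even with $2\leq k\leq j-1$. Descend from~$h$ to~$j+k$, zigzag downward using the edges $\{j+i,i\}$ for $i=k,\ldots,1$, and descend from~$j+1$ to~$k+1$. This increases the shift by~$ku$ and uses~$k$ $g$-edges.

Both paths keep the edge $\{h,h-1\}$. Write $p=y(j-1)+k+k'$, where $y$, $k$ and~$k'$ are even and nonnegative and $k,k'\leq j-1$. Use one block for each term. The number of $g$-edges is $y+k+k'\leq p$.
\end{proof}

\section{Tours that wind once}\label{sec:wind}

A multiset~$W$ of steps is a {\em winding multiset} if
$$\sum_{a\in W}d(a)=r\qquad\mbox{and}\qquad\sum_{a\in W}a+\delta u=0$$
for some integer~$\delta$ that is a sum of~$|W|$ signs. We first show that a tour with few crossing edges and small stretch yields a winding multiset. Then we turn any such multiset into a tour. Throughout this section, $r\geq9$.

\begin{lem}\label{lem:find}{\rm (Finding a winding multiset)}
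In polynomial time we can compute a list of winding multisets with the following property. Suppose that some tour has $r+\varphi$ crossing edges, stretch~$e$ and surplus~$s$, where $\varphi,e<r/7$. Then some multiset in the list has at most $r+\varphi$ crossing steps, stretch at most~$e$ and surplus at most~$s$.
\end{lem}

\begin{proof}
At each vertex, the number of tour edges that are not $u$-edges equals the number of $u$-edges that are not in the tour. So these two sets of edges together split into closed trails that alternate between the sets. Orient each trail. Its multiset~$W$ of steps satisfies $\sum a+\delta u=0$ for a sum~$\delta$ of~$|W|$ signs. In particular, $\sum d(a)$ is a multiple of~$r$.

Over all of the trails,
$$\sum|d(a)|=r+\varphi+e<9r/7 .$$
Suppose that every trail has $\sum d(a)=0$. Then the sheets visited by a trail lie in an arc of the cycle~$\Z_r$ whose length is at most half of that trail's share of $\sum|d(a)|$. The tour is connected, so the union of these arcs is connected and spans~$\Z_r$. This gives $\sum|d(a)|\geq2(r-1)$, a contradiction. Hence some trail has $\sum d(a)=\pm r$. No step has $|d(a)|=r/2$, as $e<r/7$, so reversing the trail negates every displacement. One of its two orientations therefore gives a winding multiset that meets the three bounds.

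To compute the list, form a digraph whose vertices are the tuples $(x,k,f,e')$, where $x\in G$ and the other entries are integers with $|k|<2r$, $0\leq f<8r/7$ and $0\leq e'<r/7$. For each step~$a$ and sign~$\epsilon$, include the arcs that add $a+\epsilon u$ to~$x$ and, if~$a$ is crossing, add $(d(a),1,|d(a)|-1)$ to $(k,f,e')$. Weight these arcs by the surplus of~$a$. For each $(f,e')$, list the steps of a shortest path from $(0,0,0,0)$ to $(0,r,f,e')$, if there is one.
\end{proof}

Lemma~\ref{lem:back} needs the columns to be long. When they are not, backward steps can be avoided.

\begin{lem}\label{lem:shortcol}{\rm (Short columns)}
Suppose that $h<2r/7+2$. From a winding multiset~$W$ with stretch $e<r/7$ and surplus~$s$ we can construct one with no backward steps, at most~$r$ crossing steps, stretch at most~$e$ and surplus at most $s+2\mu$.
\end{lem}

\begin{proof}
For $1\leq i\leq l-1$, let $K_i=\langle 2u,b_2+u,\ldots,b_i+u\rangle$, which has index at most~$2$ in~$H_i$. Let $K=K_{l-1}$. For a step~$a$, let~$\pi(a)$ be the class of $a+u-d(a)(b+u)$ in~$H/K$. Then $\pi(b)=0$, and $\pi(-a)=\pi(a)$ for $a\in W$.

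If $\sum_{a\in W}\pi(a)=0$, let~$W'$ consist of~$r$ copies of~$b$. Otherwise choose $a\in W$ with $\pi(a)\neq0$, negate it if it is backward, and let~$W'$ consist of~$a$ and $r-d(a)$ copies of~$b$. In both cases~$W$ and~$W'$ have the same totals of~$d$ and of~$\pi$. As $\sum_{a\in W}(a+u)\in\langle2u\rangle$, it follows that $\sum_{a\in W'}(a+u)\in K$.

Put $r_i=[H_i:H_{i-1}]$. Since $[K_i:K_{i-1}]\leq2r_i$, every element of~$K$ is congruent modulo~$\langle2u\rangle$ to some $\sum_{i=2}^{l-1}m_i(b_i+u)$ with $|m_i|\leq r_i$. So by adding inner steps~$\pm b_i$ of total cost at most
$$\sum_{i=2}^{l-1}r_ic_i\leq2\sum_{i=2}^{l-1}(r_i-1)c_i\leq2\mu$$
we can arrange that $\sum_{a\in W'}(a+u)\in\langle2u\rangle$. Now $\sum_{a\in W'}a+\delta u=0$ for some $\delta\equiv|W'|\pmod2$, and we may take $|\delta|\leq h$. Finally, $|W'|\geq r-e>6r/7>h$, so~$\delta$ is a sum of~$|W'|$ signs.
\end{proof}

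The blocks can now be put together.

\begin{thm}\label{th:wind}{\rm (Realizing a winding multiset)}
Suppose that $\mu<1/3$ and $0\leq\varphi,e<r/7$. From a winding multiset~$W$ with at most $r+\varphi$ crossing steps, stretch at most~$e$ and surplus at most~$s$ we can construct a tour of cost at most
$$r+3s+5\varphi+(6+\lambda-3\mu)e+(r+13)\mu .$$
\end{thm}

\begin{proof}
By Lemma~\ref{lem:shortcol}, it suffices to prove the bound with $r+7$ in place of $r+13$, assuming that $h\geq2r/7+2$ or that~$W$ has no backward steps. We may also assume that the stretch of~$W$ is exactly~$e$.

Suppose that~$W$ has~$q$ inner steps, with total surplus~$s_0$, and~$f$ crossing steps, with total surplus~$s_1$. Suppose that~$k$ of the crossing steps are backward and that their displacements total~$-\beta$. Then $f+e=r+2\beta$, so
\begin{equation}\label{eq:beta}
2k\leq2\beta\leq\varphi+e<2r/7 .
\end{equation}
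The number of unit steps is at least $f-\beta-e>5r/7+\beta$, which exceeds~$2\beta$. Let~$w$ be a cheapest unit step in~$W$, so that
\begin{equation}\label{eq:w}
c(w)\leq1+7s_1/(5r).
\end{equation}
We construct the tour in four stages.

Stage 1: the crossing steps. Using~$2\beta$ of the unit steps, and keeping~$w$ aside, make one block for each backward step by Lemma~\ref{lem:back}. The hypothesis on~$h$ holds by~(\ref{eq:beta}). These~$k$ blocks occupy $\beta+k\leq2\beta$ sheets. There are $f-k-2\beta$ crossing steps left, all of them forward. Use them to join, in a cyclic order, these~$k$ blocks and
$$N=f-2k-2\beta=r-e-2k$$
further blocks, each lying within one sheet. We have $N>4r/7$, so $N\geq6$. As the displacements total~$r$, the blocks occupy disjoint intervals of sheets, and at most~$e$ sheets are skipped. Reserve three of the~$N$ blocks for inner steps and let the other $M=N-3$ be plain. Choose the order so that~$w$ joins two plain blocks.

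Stage 2: the inner steps. List the inner steps of~$W$ in any order. While the list has a short consecutive subsequence, remove one of least length. For each removed sequence~$A$, fix~$j_A$ with $\sum_{a\in A}a=j_Au$ and $|j_A|\leq|A|+1$. Call~$A$ {\em odd} if $j_A\not\equiv|A|\pmod2$. If the number of odd sequences is odd, keep one of them and split it into its last term and the rest. Discard all other removed sequences.

We are left with at most three sequences, including what remains of the list, and each satisfies the hypothesis of Lemma~\ref{lem:inner}. Use them, or empty sequences, to make the three reserved blocks. Write the integer~$\delta$ for~$W$ as a sum of $f+q$ signs, and use three of these signs as the initial signs~$\epsilon_0$ of the reserved blocks.

Suppose that~$q'$ inner steps were kept and~$q''$ were discarded. The discarded steps have sum~$ju$, where $j\equiv q''\pmod2$ and $|j|\leq2q''$.

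Stage 3: closing the cycle. Let~$\delta'$ be the sum of the other $f+q-3$ signs of~$\delta$. Let~$\tau$ be the sum of the $2(\beta+k)+q'$ signs supplied by Lemmas~\ref{lem:back} and~\ref{lem:inner}, not counting the three initial signs. The concatenation closes up if the plain blocks have total shift~$zu$, where
$$z=\delta'+j-\tau .$$
Since $f-3=M+2(\beta+k)$, we have $z\equiv M\pmod2$ and
$$|z|\leq M+4(\beta+k)+2q'+3q''\leq M+8\beta+2q'+3q'' .$$
Lemma~\ref{lem:adjust} now gives a columnar cycle. Every inner step costs at least~$\theta$, so the cost of the kept inner steps plus $\theta(2q'+3q'')$ is at most~$3s_0$. The cycle therefore costs at most
$$f+\lambda e+s_1+3s_0+8\beta\theta .$$

Stage 4: covering the remaining columns. At least $N-6$ blocks are still plain. Pair them up, leaving at most one over. In each pair, extend one block to a sweep using~$\Pi$ and positive signs, and extend the other to a sweep using~$-\Pi$ and negative signs. The two changes of shift cancel, so the concatenation remains closed. This costs~$\mu$ for each sheet so covered.

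At most $7+2\beta+e$ sheets are left. Fill those that the cycle meets by Lemma~\ref{lem:fill}. Then go through each run of skipped sheets in order. For each one, attach a column by~$b$ to a $u$-edge in the preceding sheet, at cost~$2$, and fill the sheet. The result is a tour, and this stage costs at most $(r+7+2\beta+e)\mu+2e$.

The total cost is at most
$$r+\varphi+\lambda e+s_1+3s_0+(r+7)\mu+R,\qquad\mbox{where}\quad R=8\beta\theta+(2\beta+e)\mu+2e .$$
It is enough to show that $R\leq4\varphi+(6-3\mu)e+2s_1$. If $H=U$ then $\mu=0$, and~(\ref{eq:beta}) and~(\ref{eq:w}) give
$$R\leq8\beta+\tfrac85s_1+2e\leq4\varphi+6e+2s_1 .$$
If $H\neq U$ then~$b_2$ is an inner step, so $\theta\leq\mu<1/3$ and
$$R\leq10\beta\mu+(2+\mu)e\leq5\mu\varphi+(2+6\mu)e\leq4\varphi+(6-3\mu)e. \qedhere$$
\end{proof}

\section{Implications for the circulant TSP}\label{sec:final}

The algorithm builds the tour of Lemma~\ref{lem:rect}. If $r\geq9$ and $\mu<1/3$, it also applies Theorem~\ref{th:wind} to every multiset in the list of Lemma~\ref{lem:find}. It returns the cheapest tour found. The list and its multisets have polynomial size, and every construction above is explicit, so the running time is polynomial.

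\begin{proof}[Proof of Theorem~\ref{th:main}]
Let an optimal tour have $r+\varphi$ crossing edges, stretch~$e$ and surplus~$s$, and write $\OPT=r+E$. Recall that $B\leq L=2r-2+(r+1)\mu$. We use Lemma~\ref{lem:lower} in each of four cases.

Case 1: $r\leq8$ or $\mu\geq1/3$. As $\OPT\geq r(1+\mu)$, we have
$$\tfrac74\OPT-L\geq\left(\tfrac34r-1\right)\mu+2-\tfrac14r\geq0 .$$
In the remaining cases assume that $r\geq9$ and $\mu<1/3$.

Case 2: $\varphi\geq r/7$. Here $\OPT\geq r+r\mu+(1-\mu)r/7$, so
$$\tfrac74\OPT\geq2r+\tfrac32r\mu\geq L .$$

Case 3: $e\geq r/7$. Here $\OPT\geq r+r\mu+\lambda r/7$. Since $\Delta\geq2-2\lambda-\mu$ and $\lambda\leq1$,
$$B\leq\frac{3r}2+\frac{\lambda r}2+\frac{(5r+2)\mu}4\leq\frac{7r}4+\frac{\lambda r}4+\frac{7r\mu}4\leq\tfrac74\OPT .$$

Case 4: $\varphi,e<r/7$. Substitute $s=E-\varphi-\lambda e$ into Theorem~\ref{th:wind}. By Lemma~\ref{lem:find}, the algorithm finds a tour of cost at most
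$$C=r+3E+2\varphi+(6-2\lambda-3\mu)e+(r+13)\mu .$$
We have $6-2\lambda-3\mu\leq4\lambda+3\Delta$ and $e\leq(r-2)/4$. Hence
\begin{align*}
3B+C&\leq7r+3E+(4r\mu+2\varphi+4\lambda e)+(16\mu-6)\\
&\leq7r+3E+4\bigl(r\mu+(1-\mu)\varphi+\lambda e\bigr)\\
&\leq7(r+E),
\end{align*}
where the second line uses $\mu<1/3$. Therefore $\min(B,C)\leq\frac74\OPT$.
\end{proof}

Taking $G=\Z_n$ settles Problem~\ref{prob}. We do not claim that~$7/4$ is best possible, and we leave open whether the circulant TSP has a polynomial-time approximation scheme.

\end{document}
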